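# Streaming Rewriting Games without Undominated Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a context-free game, Juliet tries to rewrite a string into a regular target language. She picks symbols, and Romeo replaces them according to given rules. A one-pass strategy moves from left to right and cannot look ahead. Coester, Schwentick and Schuster proved that undominated one-pass strategies exist in several classes of games and asked whether they always exist. We show that they do not, even over a binary alphabet with one function symbol and finitely many rules. On the positive side, in every game, each regular set of words that can be won at all can be won by a finite automaton with bounded nesting of calls. We also construct a game with a dominant strategy but no regular undominated one, and we prove that the one-pass winning problem is complete for the recursively enumerable sets.

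## 1 Introduction

A *context-free game* is played on a string by two players. Juliet points to a symbol, and Romeo substitutes a word that the rules allow for it. Juliet wants to arrive at a string of a regular *target language*. Muscholl, Schwentick and Segoufin [12] proposed these games as a model for Active XML, where a document contains calls to web services and must be made to fit a schema by invoking some of them. The winner cannot be computed in general. It can be computed if Juliet works from left to right, choosing at each symbol between *Read* and *Call*.

If the document arrives as a stream, Juliet has to choose without seeing what follows. Such *one-pass strategies* go back to Abiteboul, Milo and Benjelloun [1]. A choice that suits one continuation may spoil another. Hence there need not be a *dominant* strategy, one that wins on every word on which some strategy wins. One may still hope for an *undominated* strategy, whose set of won words cannot be enlarged, or for a *weakly dominant* one, whose set is best in shortlex order. Ideally the strategy is *regular*, that is, computed by a finite automaton.

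The strongest existence results known to us are those of Coester, Schwentick and Schuster [6, Theorem 3.2]. Games with the so-called bounded depth property have weakly dominant strategies, prefix-free games have regular weakly dominant strategies, and unary games have undominated strategies. Moreover, if a game is non-recursive or has a finite target language, a dominant strategy can be replaced by a regular one of a particularly simple form.

#### Contributions

The following questions are left open in [6].

- Does every game have an undominated strategy?
- Does every game have the bounded depth property? When it does, can the bound be taken to be constant?
- Does a game with an undominated strategy have a regular one, at least if it has a forgetful one?
- Can one decide whether Juliet can win on a given word, whether a given strategy is optimal, or whether an optimal strategy exists?

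We answer all of them in the negative. Our main result, Theorem 3.5 (a), is a game without any undominated strategy. It has two letters, one function symbol and eight rules. By the result of [6] on unary games, the alphabet cannot be smaller. The other parts of Theorem 3.5 give a non-recursive game with a forgetful undominated strategy but no regular one, and a game with a dominant strategy but no regular undominated one.

We also prove a positive result that needs no hypothesis on the game (Theorem 3.2). Whenever some strategy wins on all words of a regular language, so does a regular strategy of bounded depth. In particular, an undominated strategy can be made regular exactly when its winning set is regular.

Section 4 treats the algorithmic questions. The winning problem is complete for the recursively enumerable (r.e.) sets, already for one fixed binary game. Optimality of a given regular strategy is co-r.e.-complete, and existence of optimal strategies is undecidable. Finally, some game has the bounded depth property but no computable sequence of bounds.

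#### Related work

The paper [6] builds on the thesis [5]. For prefix-free games, a reduction to bounded depth is given in [6, Proposition 3.11]. Its proof uses that Juliet can tell where a replacement word ends, which she cannot do in general. Left-to-right strategies with full view of the string are studied further in [2, 13].

The proof of Theorem 3.2 uses two classical tools: the knowledge construction for games of imperfect information [14], and cutting plays at their first repetition [8]. Pushdown games in which some configuration has to recur are studied in [4, 9]. What has to be shown here is that termination forces Juliet's knowledge to recur.

Undecidability is known for related pushdown models with restricted information [3, 7]. Those results do not apply directly, since in our setting Juliet sees every call and there is no hidden control state. We hide information instead in the places at which a periodic string is cut into replacement words. A similar device is used in undecidability proofs for finite substitutions [11].

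## 2 Preliminaries

We follow the definitions of [6]. For a language $L$ and a word $u$, let $u^{-1}L=\{v\mid uv\in L\}$.

#### Context-free games

A *game* $G=(\Sigma,R,T)$ has a finite alphabet $\Sigma$, a DFA $T=(Q,\Sigma,\delta,s,F)$ for the target language, and rules $R$. The rules assign to each *function symbol* $a\in\Sigma_f\subseteq\Sigma$ a non-empty regular *replacement language* $L_a\subseteq\Sigma^+$. We write them as regular expressions, with $+$ for union. In [6], $T$ is minimal. All properties that we study depend only on $L(T)$, so we allow any DFA.

Let $\overline\Sigma=\Sigma\cup\{\hat a\mid a\in\Sigma_f\}$. A *configuration* $(\alpha,v)$ consists of a *history* $\alpha\in\overline\Sigma^*$ and a *remaining string* $v\in\Sigma^*$. Deleting the hatted symbols from $\alpha$ gives the string $\natural\alpha$ read so far. The *state* of the configuration is $\delta^*(s,\natural\alpha)$.

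A *play* on $w$ starts in $(\epsilon,w)$. From $(\alpha,av)$, a Read leads to $(\alpha a,v)$. If $a\in\Sigma_f$, a Call leads to $(\alpha\hat a,xv)$, where Romeo chooses $x\in L_a$. The play ends when the remaining string is empty. Juliet wins if it ends and the *final string* $\natural\alpha$ lies in $L(T)$. A *partial play* is a finite initial part of a play.

The symbols of $w$ have *level* 0. The symbols that replace a symbol of level $\ell$ have level $\ell+1$. The *depth* of a play is the supremum of its levels. By König's Lemma, plays of finite depth are finite.

#### Strategies

A *strategy* is a map $\sigma\colon\overline\Sigma^*\times\Sigma_f\to\{\mathit{Read},\mathit{Call}\}$, applied to the history and the current symbol. Other symbols are always read. The *substrategy* after $\alpha$ is $(\beta,a)\mapsto\sigma(\alpha\beta,a)$. The *depth* of $\sigma$ is the supremum of the depths of its plays.

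The set $W(\sigma)$ consists of the words on which every play of $\sigma$ is won. A language $K$ is *winnable* if $K\subseteq W(\sigma)$ for some $\sigma$. A word $w$ is winnable if $\{w\}$ is. We call a move *fatal* if afterwards Romeo can prevent Juliet from winning.

A strategy $\sigma$ is *dominant* if $W(\sigma)$ is the greatest winnable language, and *undominated* if it is a maximal one. Write $V<_{\mathsf{sl}}W$ if the shortlex-least word of the symmetric difference lies in $W$. Then $\sigma$ is *weakly dominant* if $W(\sigma)$ is the greatest winnable language in this order. Dominant strategies are weakly dominant, and weakly dominant strategies are undominated.

A strategy is *regular* if $\{\alpha a\mid\sigma(\alpha,a)=\mathit{Call}\}$ is regular. It is *forgetful* if $\sigma(\alpha,a)$ depends only on $\natural\alpha$ and $a$.

**Proposition 2.1** ([6, Proposition 4.6]). *If $\sigma$ is regular, then $W(\sigma)$ is regular. An automaton for $W(\sigma)$ can be computed from $G$ and an automaton for $\sigma$.*

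**Lemma 2.2.** *Let $u\in(\Sigma\setminus\Sigma_f)^*$, $a\in\Sigma$ and $I=ua\Sigma^*$. If $\sigma$ is undominated, then $W(\sigma)\cap I$ is maximal among the winnable subsets of $I$.*

*Proof.* Let $W(\sigma)\cap I\subseteq V\subseteq I$, and let $\sigma'$ win on $V$. At her first decision, Juliet knows whether the input lies in $I$. If it does she follows $\sigma'$, and otherwise she follows $\sigma$. This wins on $W(\sigma)\cup V$, so $V\subseteq W(\sigma)$. ∎

## 3 Existence of dominant and undominated strategies

We first show what can be achieved in all games, and then turn to the counterexamples.

**Definition 3.1.**

- A game has the *bounded depth property* if there is a *bounding sequence* $(B_k)_{k\ge0}$ as follows. For all $\sigma$ and $k$, some strategy wins on each $w\in W(\sigma)\cap\Sigma^{\le k}$ with plays of depth at most $B_{|w|}$.
- It is *prefix-free* if no word of any $L_a$ is a proper prefix of another word of $L_a$.
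- It is *non-recursive* if no symbol can be rewritten, in one or more steps, into a string that contains it.
- It has *finite rules* if every $L_a$ is finite.

### 3.1 Positive results

**Theorem 3.2.** *The following holds in every game.*

(a) *Every winnable regular language is won by a regular strategy of finite depth.*

(b) *There is a sequence $(B_k)_{k\ge0}$ such that, for all $\sigma$ and $k$, some regular strategy of depth at most $B_k$ wins on $W(\sigma)\cap\Sigma^{\le k}$.*

(c) *An undominated strategy has the same winning set as some regular strategy if and only if its winning set is regular.*

(d) *A regular strategy that is dominant, weakly dominant or undominated among the regular strategies has the same property among all strategies.*

Part (b) is the bounded depth property with $B_k$ in place of $B_{|w|}$. Theorem 3.5 (a) will show that this difference matters.

Fix a non-empty regular language $K$ and a strategy $\sigma$ with $K\subseteq W(\sigma)$. For a history $\alpha$, let $\mathcal K(\alpha)$ be the set of remaining strings of partial plays with history $\alpha$ on words from $K$. In these strings, every symbol is annotated with its level. Writing $x^{(\ell)}$ for $x$ with all levels equal to $\ell$, we have $\mathcal K(\epsilon)=K^{(0)}$ and

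$$\mathcal K(\alpha a)=\bigcup_\ell\{v\mid a^{(\ell)}v\in\mathcal K(\alpha)\},\qquad 
\mathcal K(\alpha\hat a)=\bigcup_\ell L_a^{(\ell+1)}\{v\mid a^{(\ell)}v\in\mathcal K(\alpha)\}.$$

The *view* of $\alpha$ is the pair $(\delta^*(s,\natural\alpha),\mathcal K(\alpha))$. The view of $\alpha b$ is determined by $b$ and the view of $\alpha$. The *height* of a view is the largest level occurring in $\mathcal K(\alpha)$, or 0 if there is none. It is at most $|\alpha|$.

**Lemma 3.3.** *For each $D$, there are only finitely many views of height at most $D$.*

*Proof.* The languages $K$ and $L_a$ have finitely many left quotients. Call a set *basic* if it has the form $R_d^{(d)}\cdots R_1^{(1)}R_0^{(0)}$, where the $R_i$ are non-empty quotients of these languages.

Take the strings of a basic set that start with $a^{(\ell)}$, and remove this symbol. The result is either empty or equal to $(a^{-1}R_\ell)^{(\ell)}R_{\ell-1}^{(\ell-1)}\cdots R_0^{(0)}$. In the second case it is basic, and it stays basic when $L_a^{(\ell+1)}$ is put in front. So each $\mathcal K(\alpha)$ is a union of basic sets.

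If a basic set uses only levels up to $D$, then $R_i=\{\epsilon\}$ for all $i>D$. Hence there are finitely many such basic sets, and finitely many unions of them. ∎

Call a history *feasible* if it belongs to a partial play of $\sigma$ on a word from $K$. Different prefixes of an infinite sequence may be feasible because of different input words and different replies. The feasible histories can therefore form an infinite branch although all plays on $K$ are finite.

**Lemma 3.4.** *Let $\beta=\beta_1\beta_2\cdots$ be an infinite sequence whose finite prefixes are all feasible. Then two of these prefixes have the same view.*

*Proof.* For $i<j$, say that $i$ *covers* $j$ if $\beta_i=\hat a$ for some $a$, and some word of $L_a$ has a partial play with history $\beta_{i+1}\cdots\beta_j$. We call this word a *witness*. Two properties hold.

1. If $i$ covers $j$ and $i<j'<j$, then $i$ covers $j'$.
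2. If $i$ covers $j$ and $j$ covers $t$, then $i$ covers $t$.

The first is clear. For the second, note that the partial play showing that $i$ covers $j$ ends with a Call. Change Romeo's last reply to a witness for $j$ covering $t$, and continue with the partial play on that witness.

Suppose there are infinitely many positions $i_1<i_2<\cdots$ that each cover all later positions. Take a partial play with history $\beta_1\cdots\beta_{i_1}$ on some $w\in K$. Change the last reply to a witness for $i_1$ covering $i_2$, and continue up to move $i_2$. Then change the last reply to a witness for $i_2$ covering $i_3$, and so on. Each reply is changed at most once. We obtain an infinite play of $\sigma$ on $w$, contradicting $w\in W(\sigma)$.

So there is an $n$ such that no position beyond $n$ covers all later positions. Let $t_0=n+1$, and let $t_{k+1}$ be the least position after $t_k$ that $t_k$ does not cover. We claim that no $i$ with $n<i<t_k$ covers $t_k$. This is vacuous for $k=0$. For the inductive step, suppose that some $i$ with $n<i<t_{k+1}$ covers $t_{k+1}$. The case $i<t_k$ is excluded by property 1 and induction. The case $i=t_k$ is excluded by definition. If $i>t_k$, then $t_k$ covers $i$, so it covers $t_{k+1}$ by property 2. This is again a contradiction.

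Now take any partial play with history $\beta_1\cdots\beta_{t_k}$, and consider the symbol processed in its last move. Each ancestor of this symbol was called at a position that covers $t_k$. By the claim, its level is at most $n$. Levels never increase from left to right in a remaining string, so all levels after this move are at most $n+1$. Thus infinitely many prefixes have views of height at most $n+1$, and Lemma 3.3 applies. ∎

*Proof of Theorem 3.2.* (a) The empty language is won by always reading, so let $K$ and $\sigma$ be as above. Call a feasible history *fresh* if its prefixes have pairwise distinct views. By Lemma 3.4 and König's Lemma, there are finitely many fresh histories. Let $\mathcal V$ be the set of their views. For each $V\in\mathcal V$, fix a fresh history $\alpha_V$ with view $V$.

The strategy $\sigma'$ keeps track of the view as long as it lies in $\mathcal V$. If the view ever leaves $\mathcal V$, it reads from then on. In view $V$ with current symbol $a$, it plays $\sigma(\alpha_V,a)$ if some string of $\mathcal K(\alpha_V)$ starts with $a$, and reads otherwise. This strategy is regular.

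In a play of $\sigma'$ on a word from $K$, the view never leaves $\mathcal V$. Indeed, if a move in view $V$ appends $b$ to the history, then $\alpha_Vb$ is feasible and has the new view. Either $\alpha_Vb$ is fresh, or it shares its view with a proper prefix, which is fresh.

Hence the depth of such a play is at most the largest height $D$ in $\mathcal V$, and the play is finite. If $V$ is its last view, then $\epsilon\in\mathcal K(\alpha_V)$. So $\alpha_V$ is the final history of a play of $\sigma$ on a word from $K$, and the state in $V$ is accepting. Therefore $K\subseteq W(\sigma')$.

The bound $D$ holds on other inputs as well. Suppose $\sigma'$ calls an input symbol $a$ after history $\alpha$. Then $\mathcal K(\alpha\hat a)\ne\emptyset$, so the history $\alpha\hat a$ also occurs in a play of $\sigma'$ on a word from $K$. There Romeo can copy his replies for $a$ and its descendants, which produces levels that are at least as large.

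(b) Apply (a) to each of the finitely many winnable subsets of $\Sigma^{\le k}$.

(c) One direction is Proposition 2.1. For the other, apply (a) to the winning set and use its maximality.

(d) Let $\sigma$ be regular. If it is not dominant, apply (a) to $\{w\}$ for a winnable $w\notin W(\sigma)$. If it is not undominated, apply (a) to a winnable set $W(\sigma)\cup\{w\}$ with $w\notin W(\sigma)$; this set is regular by Proposition 2.1. If $W(\sigma)<_{\mathsf{sl}}W(\sigma')$ and the first difference is $w$, apply (a) to $W(\sigma')\cap\Sigma^{\le|w|}$. In each case, a regular strategy shows that $\sigma$ lacks the property. ∎

### 3.2 Negative results

**Theorem 3.5.**

(a) *There is a game over $\{0,1\}$ with finite rules and one function symbol that has no undominated strategy.*

(b) *There is a non-recursive game with finite rules that has a forgetful undominated strategy but no regular undominated strategy.*

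(c) *There is a game with finite rules that has a dominant strategy but no regular undominated strategy.*

The game in (a) has no weakly dominant strategy, so it lacks the bounded depth property by [6, Theorem 3.2 (a)]. Part (b) shows that non-recursiveness, unlike prefix-freeness, does not guarantee regular undominated strategies. Part (c) shows that the results of [6] on dominant strategies do not extend to all games, even if arbitrary regular strategies are allowed.

#### 3.2.1 A game without undominated strategies

We start with a game $G_0$ over $\Sigma_0=\{S,X,a,b,c,d,e\}$. In it, Juliet chooses a number $N$, and Romeo secretly puts a short or a long periodic string in front of the input. At the end of the long string she must make a Call. If Romeo chose the short string and the input reaches that far, the same Call loses. A larger $N$ thus lets her handle longer inputs, but no $N$ handles all of them.

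The rules are
$$\begin{aligned}
S&\to cX\,aab+cX\,aabaab+cX\,abe, & a&\to da+daa,\\
X&\to X(aab)^2+X(aba)^4, & b&\to c.
\end{aligned}$$
The automaton $T_0$ has initial state $p_0$ and the transitions
$$p_0\xrightarrow{c}p_1\xrightarrow{X}p_2\xrightarrow{d}r_0,\qquad
r_0\xrightarrow{a}r_1\xrightarrow{a}r_2\xrightarrow{b}r_3\xrightarrow{a}r_4\xrightarrow{a}r_5\xrightarrow{b}r_0,$$
$$r_1\xrightarrow{b}\top,\qquad r_2\xrightarrow{a}\top,\qquad r_2\xrightarrow{c}r'\xrightarrow{e}\top.$$
The state $\top$ is a sink, and all missing transitions lead to a sink $\bot$. The accepting states are $r_0,\dots,r_5$ and $\top$. Let $P_j$ be the prefix of length $j$ of the infinite word $P=aabaab\cdots$.

The *$N$-opening* is the following sequence of moves: call $S$, read $c$, call $X$ exactly $N$ times, read $X$, call $a$, read $d$. On input $Sw$ it leads to state $r_0$, with a history that depends only on $N$. The remaining string is
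$$y\,z_1\cdots z_N\,z_{N+1}\,w,$$
where Romeo chooses each factor to be *short* or *long*:

| | $y$ | $z_1,\dots,z_N$ | $z_{N+1}$ |
|---|---|---|---|
| short | $\epsilon$ | $(aab)^2$ | $aab$ or $aabaab$ |
| long | $a$ | $(aba)^4$ | $abe$ |

Put $m=12N+3$. If all factors are short, the remaining string is $P_{6N+3}w$ or $P_{6N+6}w$. If all are long, it is $P_m\,e\,w$.

**Lemma 3.6.**

(a) *For each $N$, some strategy wins on all $SP_j$ with $j<6N-3$ and calls only in the states $p_0,p_1,p_2,r_2$.*

(b) *For each strategy $\sigma$, there is an $N$ such that every word of $W(\sigma)\cap S\Sigma_0^*$ has the form $SP_j$ with $j<6N-3$. On each such word, two plays of $\sigma$ end in different states among $r_0,\dots,r_5$.*

*Proof.* (a) Juliet plays the $N$-opening. Afterwards she reads everything, with one exception: if the next $m$ symbols spell $P_m$, she calls the last of them. This is a $b$, and the state is then $r_2$.

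If all factors are short, the remaining string is a prefix of $P$ of length less than $m$, and it is accepted. If all are long, she reads $P_{m-1}ce$ and reaches $\top$.

Otherwise, let $z_i$ be the first factor whose kind differs from that of $y$. If $y$ is short, the remaining string starts with $P_{6(i-1)}ab$. If $y$ is long, it starts with $P_{12(i-1)+1}aa$. In both cases at most $m-1$ symbols agree with $P$, so she makes no Call and reaches $\top$.

(b) Let $\sigma$ win on $Sw$. Reading $S$ in $p_0$ or $a$ in $p_2$ is fatal, and calling $X$ forever does not win. So $\sigma$ plays the $N$-opening for some $N$ that does not depend on $w$.

In the states $r_0,\dots,r_5,r'$, meeting $X$ is hopeless: it is either called forever or read into $\bot$. The replacement words of the other symbols start with $cX$ or $d$, or equal $c$. It follows that

$(*)$ a Call in a state $r_i$ is fatal, unless $i=2$ and the called symbol is a $b$ that is followed by $e$.

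Consider the play with remaining string $P_mew$. By $(*)$, $\sigma$ reads $P_{m-1}$. It then calls the $m$-th symbol, since otherwise it would have to read $e$ in $r_3$. It makes the same moves on any other remaining string, as long as that string agrees with $P$.

Write $w=P_jw'$ with $j$ maximal, and put $\ell=6N+6+j$. The two plays with only short factors have remaining strings $P_{\ell-3}w'$ and $P_\ell w'$.

Suppose that $\ell>m$, or that $\ell=m$ and $w'=\epsilon$. In the second play, $\sigma$ then calls a symbol that is not followed by $e$. This contradicts $(*)$.

Suppose next that $\ell\le m$ and $w'\ne\epsilon$. Some $i\in\{\ell-3,\ell\}$ satisfies $i<m$ and $i\bmod 6\in\{0,4,5\}$; for $\ell=m$, take $i=12N$. In the corresponding play, $\sigma$ reads $P_i$ and then meets, in $r_0$, $r_4$ or $r_5$, a symbol that does not continue $P$. Reading it leads to $\bot$, and calling it is fatal by $(*)$.

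Hence $w'=\epsilon$ and $\ell<m$, which means $j<6N-3$. The two plays end in $r_{(\ell-3)\bmod 6}$ and $r_{\ell\bmod 6}$. ∎

So the winnable subsets of $S\Sigma_0^*$ are exactly the finite subsets of $\{SP_j\mid j\ge0\}$. None of them is maximal. By Lemma 2.2, $G_0$ has no undominated strategy.

#### 3.2.2 Two letters suffice

Let $G$ be a game over $\{a_1,\dots,a_k\}$ whose automaton has an accepting sink $\top$ and a rejecting sink $\bot$. Let $Q_c\subseteq Q$ be a set of states in which calls will be permitted. Encode symbols by the *code words* $\langle a_i\rangle=0^i1$, and put $t_j=k(k+j)$. For $1\le i,j\le k$, the numbers $i+t_j$ are pairwise distinct and lie strictly between $k$ and $2t_1$.

The game $G^{\mathrm{bin}}$ over $\{0,1\}$ has the single function symbol $1$, with
$$L_1=\bigcup_{a_j\in\Sigma_f}0^{t_j}1\,\langle L_{a_j}\rangle .$$
We call $0^{t_j}1$ a *tag*. The target automaton has the states of $T$, with the same initial and accepting states, and further non-accepting states for counting zeros. The states $\top$ and $\bot$ remain sinks. From any other $q\in Q$, a block $0^n1$ leads to

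- $\delta(q,a_i)$, if $n=i$ with $1\le i\le k$;
- $q$, if $q\in Q_c$ and $n=i+t_i$ with $a_i\in\Sigma_f$;
- $\top$, if $q\in Q_c$ and $n=i+t_j$ with $a_i\in\Sigma_f$, $1\le j\le k$ and $j\ne i$;
- $\bot$ in all other cases.

**Lemma 3.7.**

(a) *If a strategy for $G$ wins on $K$ and calls only in states from $Q_c$, then $\langle K\rangle$ is winnable in $G^{\mathrm{bin}}$.*

(b) *For each strategy $\sigma'$ for $G^{\mathrm{bin}}$, there is a strategy $\sigma$ for $G$ with the following property. Suppose $\sigma'$ wins on $\langle w\rangle y$, where $y$ does not start with a code word. Then all plays of $\sigma$ on $w$ are finite. They end in $F$ if $y=\epsilon$, and in $Q_c\cup\{\top\}$ if $y\neq\epsilon$.*

*Proof.* (a) Juliet treats the $1$ of $\langle a_i\rangle$ as the given strategy treats $a_i$, and she reads all tags. If Romeo answers with the tag for $a_i$, the simulation continues in the correct state. Any other tag leads to $\top$, and she reads the rest.

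(b) Extend the code to histories by $\langle\hat a_i\rangle=0^i\hat1\,0^{t_i}1$. Let $\sigma$ always read in state $\top$, and otherwise put $\sigma(\alpha,a_i)=\sigma'(\langle\alpha\rangle0^i,1)$. Given a play of $\sigma$ on $w$, translate each reply $x\in L_{a_i}$ into $0^{t_i}1\langle x\rangle$.

In a state $q\ne\top$, three kinds of Call are fatal for $\sigma'$: calling the $1$ of a non-function symbol, calling when $q\notin Q_c$, and calling the $1$ of a tag. In each case the current block is either never completed or leads to $\bot$. So, until $\top$ is reached, each configuration $(\alpha,v)$ is matched by the configuration $(\langle\alpha\rangle,\langle v\rangle y)$ of a play of $\sigma'$, with the same state.

The play of $\sigma$ is therefore finite. It ends in $\top$ or in a state $q$ from which $\sigma'$ wins on the remaining string $y$. Consider the second case, with $q\ne\top$. If $y=\epsilon$, then $q\in F$. Otherwise $y$ must start with a block $0^n1$ with $n=0$ or $n>k$. Whatever Juliet does, the next block that she completes is not a code word. Hence $q\in Q_c$. ∎

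*Proof of Theorem 3.5 (a).* Take $G_0^{\mathrm{bin}}$ with $a_1=S$ and $Q_c=\{p_0,p_1,p_2,r_2\}$. Its replacement language has eight words. Let $I=01\{0,1\}^*$. By Lemmas 3.6 (a) and 3.7 (a), every finite subset of $\{\langle SP_j\rangle\mid j\ge0\}$ is winnable.

Conversely, let $\sigma'$ be any strategy, and let $\sigma$ be given by Lemma 3.7 (b). A word of $W(\sigma')\cap I$ can be written as $\langle Sw\rangle y$, where $y$ does not start with a code word.

Suppose $y\ne\epsilon$. A finite play on $Sw$ either reads $S$ into $\bot$ or has a final string of length at least five, so it does not end in $p_0$, $p_1$ or $p_2$. Hence all plays of $\sigma$ on $Sw$ end in $r_2$ or $\top$. Then $Sw\in W(\sigma)$, and this contradicts the last sentence of Lemma 3.6 (b).

So $y=\epsilon$ and $Sw\in W(\sigma)$. By Lemma 3.6 (b), $W(\sigma')\cap I$ is a finite subset of $\{\langle SP_j\rangle\mid j\ge0\}$. It is not maximal, so $\sigma'$ is not undominated by Lemma 2.2. ∎

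#### 3.2.3 Non-recursive games

The game $G_1$ has alphabet $\Sigma_1=\{S,B,a,b,c,d,x\}$ and rules
$$S\to c+cB+d,\qquad B\to x+xa,\qquad a\to b.$$
A *block* is a string $xy$ with $y\in\{a,b\}^*$, and its *size* is $|y|$. The $j$-th block of a sequence has the *right parity* if its size is congruent to $j$ modulo 2. It is *good* if it has the right parity and $y\in a^*b$. The target language is regular and consists of the following strings:

1. $dz$, where $z\in\Phi=\big(Ba(aa)^*B(aa)^+\big)^*$;
2. $c$ followed by zero or more good blocks;
3. a string of type 2, followed by a block of the wrong parity, followed by a word from $\{\epsilon\}\cup x\Sigma_1^*$.

Let $Y=\{Ba\,Ba^2\cdots Ba^{2m}\mid m\ge0\}$. This language is not regular.

We define a forgetful strategy $\sigma_1$ in terms of the string $v$ read so far. If $v=\epsilon$, it calls $S$. If $v$ starts with $c$, it calls every $B$, and it calls $a$ exactly if, for some $j$, the string $v$ contains $j$ symbols $x$ and ends with $xa^{j-1}$. In all other cases it reads.

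**Lemma 3.8.** *The strategy $\sigma_1$ wins on all of $SY$, and no other word of $S\Sigma_1^*$ is winnable.*

*Proof.* Consider a play of $\sigma_1$ on $Sz$ with $z\in Y$. After the reply $d$, it wins because $Y\subseteq\Phi$. After the reply $c$ or $cB$, the $j$-th block has size $j-1$, $j$ or $j+1$. If the size is $j$, the block is good. Otherwise it has the wrong parity. So the final string is of type 2 or 3.

Now let $\sigma$ win on $Sz$. It must call $S$. After the reply $d$, every Call is fatal, because it produces one of the non-function symbols $b,c,d,x$. So $z\in\Phi$, say $z=Ba^{n_1}\cdots Ba^{n_{2m}}$ with $n_j\equiv j\pmod 2$. Put $n_0=0$.

We compare two plays. In the first, Romeo answers $S$ by $c$ and every $B$ by $x$. In the second, he answers $S$ by $cB$ and every $B$ by $xa$. As long as Juliet calls the symbols $B$, the $j$-th block has size $n_j$ in the first play and $n_{j-1}+1$ in the second. Both sizes have the right parity, so neither final string is of type 3. Hence $\sigma$ calls every $B$, and in every block it calls the last $a$ and no other.

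Suppose the two histories agree up to the $x$ of block $j\le2m$, as they do for $j=1$. Then $\sigma$ calls the same $a$ of this block in both plays, so $n_j=n_{j-1}+1$. If $j<2m$, the histories then agree up to the next $x$. By induction, $z\in Y$. ∎

*Proof of Theorem 3.5 (b).* By Lemmas 2.2 and 3.8, every undominated strategy $\sigma$ satisfies $W(\sigma)\cap S\Sigma_1^*=SY$. By Proposition 2.1, it is not regular.

It remains to show that $\sigma_1$ is undominated. Suppose $W(\sigma_1)\subseteq W(\sigma')$ and $w\in W(\sigma')\setminus W(\sigma_1)$. A winnable word starts with $S$, $c$ or $d$. Lemma 3.8 excludes $S$. After $d$ all Calls are fatal and $\sigma_1$ reads, which excludes $d$. So $w$ starts with $c$.

Take a play on $w$ that $\sigma_1$ loses, and let $\alpha$ be the history at which $\sigma'$ first deviates from it. The string $\natural\alpha$ has an extension inside the target language and an extension outside it. So it is either $c$, or $c$ followed by $j-1$ good blocks and a block $xy$, for some $j\ge1$.

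The current symbol is not $S$, since both moves would be fatal. It is not $B$, since $\sigma_1$ calls $B$ and reading it is fatal. So it is $a$. Then $\natural\alpha\neq c$, since again both moves would be fatal.

Suppose $y$ contains $b$. Then the current block cannot become good. As $\sigma'$ wins, the completed block has the wrong parity and is followed in the remaining string by $x$, by $B$ or by nothing. But then $\sigma_1$ wins too. Hence $y=a^i$, and $i<j$ by the definition of $\sigma_1$.

Let $w'$ arise from $\alpha$ by replacing each $\hat Bx$ by $B$ and each $\hat ab$ by $a$, and appending $a^{j-i}$. Consider $\sigma_1$ on $w'$. If Romeo always answers $B$ by $x$, the play passes through $\alpha$ and ends with a good $j$-th block. If he ever answers $xa$, the first such block has the wrong parity. So $w'\in W(\sigma_1)$.

Against the answers $x$, the strategy $\sigma'$ also passes through $\alpha$ and then deviates. Its last block has the right parity but is not good. Thus $w'\notin W(\sigma')$, a contradiction. ∎

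#### 3.2.4 Restricting the input words

So far we have controlled only the inputs that start with $S$. The next construction makes all other inputs irrelevant. It is used again in Section 4.

Let $G=(\Sigma,R,T)$ be a game in which the symbol $S\in\Sigma$ occurs in no replacement word. The game $G^*$ has the alphabet $\Gamma$ obtained by adding the new symbols $A,U_1,U_2,D,\mu,\lambda_1,\lambda_2,f$. Put $u=U_1U_2D$. The rules are those of $G$ together with
$$A\to Au,\qquad U_1\to\mu+\mu U_2Df,\qquad U_2\to\mu+\mu Df,\qquad D\to\lambda_1+\lambda_2 .$$
Let
$$v_1=\mu U_2,\quad v_2=U_1\mu,\quad E=f\Gamma^*,\quad H=\{\lambda_1,\lambda_2\}(\Gamma^*\setminus E),\quad \Lambda_1=L(T),\quad\Lambda_2=S\Sigma^*,$$
and $M_j=(v_jD)^*(\Lambda_j\cup E\cup v_jH)$ for $j=1,2$. The target language of $G^*$ is
$$AU_1U_2\lambda_1v_1DM_1\ \cup\ AU_1U_2\lambda_2v_2DM_2 .$$
Romeo's choice of $\lambda_j$ thus decides whether $G$ is played or the input is tested for membership in $S\Sigma^*$. Finally, let $J=Au^*(E\cup U_1U_2H)$.

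**Lemma 3.9.** *A language is winnable in $G^*$ if and only if it is contained in a set*
$$J\cup\bigcup_{n\ge0}Au^nV_n,$$
*where each $V_n\subseteq S\Sigma^*$ is winnable in $G$.*

*If $\sigma_n$ wins on $V_n$ for each $n$, this set is won by a strategy $\sigma^*$ with the following properties. Its plays on $J$ have depth at most 3. On $Au^nz$ with $z\in V_n$, their depth is at most the maximum of 3 and the depth of $\sigma_n$. If all $\sigma_n$ always read, then $\sigma^*$ is regular.*

*Proof.* The strategy $\sigma^*$ calls $A$ twice, reads $AU_1U_2$, calls $D$ and reads Romeo's reply $\lambda_j$. On input $Au^nz$, the remaining string is now $u^{n+1}z$. From here, Juliet repeatedly calls $U_j$ and reads the other symbols, so that each $U_1U_2$ is turned into $v_j$.

If she meets $f$, $\lambda_1$ or $\lambda_2$, she reads everything that is left. This wins whenever Romeo gives a long reply to $U_j$, and also when $z\in E\cup U_1U_2H$. If she meets $S$, she has read $(v_jD)^{n+1}$ and knows $n$. She then follows $\sigma_n$ if $j=1$, and reads the rest if $j=2$. This wins for $z\in V_n$. The claims on depth and regularity are immediate from this description.

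For the converse, we use three observations. No replacement word starts with $U_1$, $U_2$, $D$, $f$ or $S$. Only those of $A$ start with $A$, and only those of $D$ start with some $\lambda_i$. Finally, new symbols are replaced by new symbols only, and old symbols by old ones.

*Claim.* Suppose that $\rho_j$ wins on $y$ for the target language $M_j$, for both $j=1,2$. Then $y=u^nz$ for some $n$, where either $z\in E\cup U_1U_2H$, or $z\in S\Sigma^*$ and the substrategy of $\rho_1$ after $(\hat U_1\mu U_2D)^n$ wins on $z$ in $G$.

We use induction on $|y|$. Every word of $M_2$ starts with $f$, $S$ or $U_1$. So $y$ starts with one of these symbols, and $\rho_2$ reads it. If it is $f$, we are done. If it is $S$, the final strings of $\rho_2$ lie in $S\Sigma^*$, so $y\in S\Sigma^*$. The final strings of $\rho_1$ then lie in $M_1\cap\Sigma^*=L(T)$, as required.

Now let $y$ start with $U_1$. Then $\rho_1$ must call $U_1$. After the reply $\mu$ it must read $U_2$, so $y=U_1U_2y'$. The strategy $\rho_2$ reads $U_1$ and must call $U_2$. After the short reply, $\rho_j$ has therefore read $v_j$ and faces $y'$, which must start with $D$, $\lambda_1$ or $\lambda_2$. In the last two cases the following symbol is not $f$, so $y\in U_1U_2H$.

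Suppose $y'=Dy''$. The long reply to $U_j$ leads to the same history and the same current symbol $D$, but followed by $f$. A Call would then produce $v_j\lambda_if$, with which no word of $M_j$ starts. So $\rho_j$ reads $D$. Since $(v_jD)^{-1}M_j=M_j$, the induction hypothesis applies to $y''$ and the two substrategies. This proves the claim.

Let $\sigma$ win on $w$ in $G^*$. Then $w=Aw'$, and $\sigma$ calls $A$ some number $r$ of times before reading it, where $r$ does not depend on $w$. The remaining string $u^rw'$ must start with $U_1U_2$, which is read, and continue with $\lambda_1$, $\lambda_2$ or $D$. In the first two cases $r=0$ and the next symbol is not $f$, so $w\in J$.

In the last case, $u^rw'=uy$ and $\sigma$ must call $D$. Its substrategy after reading the reply $\lambda_j$ wins on $y$ for the target language $v_jDM_j\subseteq M_j$. The claim gives $y=u^nz$. Since $z$ does not start with $u$, we get $w=Au^{n+1-r}z$. Either $w\in J$, or $z\in S\Sigma^*$ is won in $G$ by a substrategy of $\sigma$ that depends only on $n$. The words $z$ of the second kind that belong to the same $n$ therefore form a winnable set. ∎

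The sets $J$ and $Au^nS\Sigma^*$ are pairwise disjoint, so we obtain the following.

**Corollary 3.10.** *If the winnable subsets of $S\Sigma^*$ in $G$ have a greatest element $V$, then $G^*$ has a dominant strategy, with winning set $J\cup Au^*V$. If they have no maximal element, then $G^*$ has no undominated strategy.*

*Proof of Theorem 3.5 (c).* By Lemma 3.8 and Corollary 3.10, $G_1^*$ has a dominant strategy with winning set $J\cup Au^*SY$. Every undominated strategy has this same winning set. Its intersection with $AS\Sigma_1^*$ is $ASY$, so it is not regular. Proposition 2.1 completes the proof. ∎

## 4 Complexity results

For the restricted class of strongly regular strategies, deciding whether Juliet can win on a given word is NP-complete [6, Theorem 4.1]. We now lift this restriction. Completeness refers to many-one reductions.

**Theorem 4.1.**

(a) *Given a game and a word, it is r.e.-complete to decide whether some strategy wins on the word. The same holds for regular strategies. Hardness holds for one fixed game over $\{0,1\}$ with finite rules and one function symbol.*

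(b) *Given a game and an automaton for a regular strategy, it is co-r.e.-complete to decide whether the strategy is dominant. The same holds for weakly dominant and for undominated.*

(c) *It is undecidable whether a game with finite rules has a dominant strategy. The same holds for weakly dominant and for undominated strategies.*

(d) *There is a game with finite rules that has the bounded depth property but no computable bounding sequence, and in particular no constant one.*

The lower bounds rest on a standard form of Post's correspondence problem.

**Proposition 4.2.** *There are $n\ge2$ and non-erasing morphisms $g,h\colon\{1,\dots,n\}^*\to\{1,2\}^*$ such that the following set is r.e.-complete:*
$$Z=\{z\in\{1,2\}^*\mid g(v)z=h(v)\text{ for some }v\}.$$

*Proof.* Apply the reduction to the modified correspondence problem in [10, Section 8.5] to a fixed Turing machine with an r.e.-complete language. Only the first pair $(\#,\#q_0w\#)$ depends on the input $w$. The other pairs define non-erasing morphisms $h',g'$ such that $w$ is accepted if and only if $h'(v)=q_0w\#\,g'(v)$ for some $v$. Reverse all strings, and encode the letters by words over $\{1,2\}$ of equal length. ∎

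We turn $g$ and $h$ into a game $G_2$ over $\Sigma_2=\{S,X,a,d,\circ,\bullet,0,1,\dots,n\}$. For a digit $i$, let $[i]=\bullet^i\circ^{n-i}$. Juliet *announces* $i$ by turning $[0]$ into $[i]$. Define morphisms on digits by $\varphi(i)=a[0]i$ and $\psi(i)=[0]ia$, so that $a\psi(w)=\varphi(w)a$. The rules are $\circ\to\bullet$ and
$$\begin{aligned}
S&\to d+[0]X+[0]X\psi(0),\\
X&\to 0+0a+\sum_{i=1}^n\big(i[0]X\varphi(g(i))+i[0]X\psi(h(i))\big).
\end{aligned}$$
With $\Delta=\{[i]i\mid1\le i\le n\}$ and $\Delta'=\{[i]j\mid 0\le i,j\le n,\ i\ne j\}$, the target language is
$$d\,\varphi(\{1,2\}^*0)\ \cup\ \Delta^*\Delta'\Sigma_2^*\ \cup\ \Delta^*[0]0\,(a\Delta)^*\big(a[0]0+\circ+aa\big)\Sigma_2^* .$$
In a first phase, Juliet dictates digits to Romeo. In a second phase, she has to predict each digit before she sees it.

**Lemma 4.3.** *The non-empty winnable subsets of $S\Sigma_2^*$ are exactly the singletons $\{S\varphi(z0)\}$ with $z\in Z$.*

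*Proof.* Let $g(v)z=h(v)$ with $v=i_m\cdots i_1$. On $S\varphi(z0)$, Juliet calls $S$. After the reply $d$, she reads everything and wins. Otherwise she announces $i_1,\dots,i_m,0$. After each announcement she calls $X$ and reads the first digit of the reply. If that digit ever differs from the announcement, she reads the rest and wins by $\Delta'$. If not, the remaining string is
$$y\,z_m\cdots z_1\,z_0\,\varphi(z0).$$
Each factor is of one of two kinds. The first kind is $y=\epsilon$, $z_j=\varphi(g(i_j))$ for $j\ge1$, and $z_0=\epsilon$. The second kind is $y=a$, $z_j=\psi(h(i_j))$ for $j\ge1$, and $z_0=\psi(0)$.

Juliet now announces the digits of $h(v)0$ for as long as the string agrees with $\varphi(h(v)0)$, and reads everything afterwards. If all factors have the same kind, the string starts with $\varphi(h(v)0)$, and she wins. Otherwise, consider the first change of kind. It shows that the string starts with $\varphi(w)\circ$ or $\varphi(w)aa$ for some prefix $w$ of $h(v)$. Again she wins.

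Conversely, let $\sigma$ win on $Sw$. It must call $S$. After the reply $d$, any Call is fatal, since Romeo can answer $S$, $X$ and $\circ$ by $d$, $0a$ and $\bullet$, respectively. Hence $w=\varphi(z0)$ for some $z\in\{1,2\}^*$.

After the other replies, $\sigma$ must repeatedly make an announcement and call $X$. Consider the two plays in which Romeo always answers with the announced digit, using only the first kind in one play and only the second kind in the other. Their histories agree throughout the first phase. As the plays are finite, $\sigma$ announces some non-zero digits $i_1,\dots,i_m$ and then $0$. The word $v=i_m\cdots i_1$ depends only on $\sigma$.

The two remaining strings are then $\varphi(g(v)z0)$ and $\varphi(h(v)0)\,a\,w$. In both plays, $\sigma$ wins only if it announces each digit correctly, up to and including the first $0$. If $g(v)z0\ne h(v)0$, these words differ at some first position. There $\sigma$ makes the same announcement in both plays and loses one of them. Thus $g(v)z=h(v)$. So $z\in Z$, and $z$ is determined by $\sigma$. ∎

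*Proof of Theorem 4.1.* (a) By Theorem 3.2 (a), a word is winnable if and only if a regular strategy wins on it. We can enumerate all automata for strategies and test each one by Proposition 2.1, so the problem is r.e. For hardness, take $G_2^{\mathrm{bin}}$ with all states in $Q_c$. By Lemmas 4.3 and 3.7, the word $\langle S\varphi(z0)\rangle$ is winnable if and only if $z\in Z$.

(b) and (c). By Theorem 3.2 (d), a regular strategy fails to have one of the three properties only if another regular strategy shows this. Two regular winning sets can be compared effectively, both for inclusion and in shortlex order. So the problems in (b) are co-r.e.

For the lower bounds, fix $z\in\{1,2\}^*$. Take copies of $G_0$ and $G_2$ over disjoint alphabets, and write $S_0,S_2$ for their symbols $S$ and $T_0,T_2$ for their automata. Add new symbols $S,c_1,c_2,\#$ to obtain an alphabet $\Sigma$. The game $G_z$ has all rules of both games and the rule
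$$S\to c_1S_2\,\varphi(z0)\,\#+c_2S_0 .$$
Its target language is $c_1L(T_2)\#\Sigma^*\cup c_2L(T_0)$.

Juliet must call $S$, and she sees which reply Romeo gives. So a non-empty set $SV$ is winnable if and only if $S_2\varphi(z0)$ is winnable in $G_2$ and $S_0V$ is a winnable subset of $\Sigma_0^*$ in $G_0$.

If $z\notin Z$, no word of $S\Sigma^*$ is winnable in $G_z$. By Lemma 3.9, the regular strategy $\sigma^*$ built from always-reading strategies is then dominant in $G_z^*$. If $z\in Z$, the winnable subsets of $S\Sigma^*$ have no maximal element, by Lemma 3.6. By Corollary 3.10, $G_z^*$ then has no undominated strategy. Since $G_z^*$ and $\sigma^*$ can be computed from $z$, this reduces the complement of $Z$ to all six problems.

(d) Take $G_2^*$. For each $z\in Z$, Theorem 3.2 (a) provides a strategy of some finite depth $D_z$ that wins on $S\varphi(z0)$ in $G_2$. Let $B_k$ be the maximum of 3 and all $D_z$ with $z\in Z$ and $|z|\le k$.

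For any strategy $\sigma$ for $G_2^*$, Lemma 3.9 gives $W(\sigma)\subseteq J\cup\bigcup_nAu^nV_n$. By Lemma 4.3, each $V_n$ is empty or a singleton. Build $\sigma^*$ from the strategies just chosen. It wins on each $w\in W(\sigma)$ with plays of depth at most $B_{|w|}$. So $G_2^*$ has the bounded depth property.

Suppose that $(B'_k)$ is a computable bounding sequence, and let $w=AS\varphi(z0)$. Then $z\in Z$ if and only if some strategy wins on $w$ with plays of depth at most $B'_{|w|}$. As the rules are finite, such plays have computably bounded length, and the condition can be checked by exhaustive search. This would make $Z$ decidable. ∎

## 5 Conclusion and open questions

Undominated one-pass strategies need not exist, and two letters are enough for this to happen. When they do exist, even a dominant strategy may need infinite memory. Finite memory and finite depth nevertheless suffice for every winnable regular set of inputs, in particular for every finite one. The obstacle to existence is that an increasing union of winnable sets need not be winnable. All our counterexamples have finite rules, so they do not depend on Romeo having infinitely many replies.

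Two questions remain. We have not determined the exact degrees of the existence problems in Theorem 4.1 (c). We also do not know whether the undominated strategies that [6] provides for unary games can always be chosen regular and weakly dominant.
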